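\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}

\begin{document}
\title{An Elementary Proof of Sparse Equidistribution of Unipotent Orbits in Finite-Volume Quotients of $\PSL(2,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a non-uniform lattice in $\PSL(2,\R)$. Zheng proved that, for a Diophantine point $p$ and small $\gamma>0$, the sequence $pu(n^{1+\gamma})$ is equidistributed in $\Gamma\backslash\PSL(2,\R)$. We deduce this from the qualitative theorem of Dani and Smillie, using the Cauchy--Schwarz inequality, an elementary count of lattice elements and van der Corput's lemma. No mixing, effective equidistribution or spectral theory is needed. The range of $\gamma$ is larger than Zheng's and does not depend on $\Gamma$. A short supplement removes the Diophantine condition when $\gamma<1/21$.
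\end{abstract}

\section{Introduction}
Let $\Gamma$ be a lattice in $\PSL(2,\R)$, let $\mu$ be the invariant probability measure on $X=\Gamma\backslash\PSL(2,\R)$, and put
$$u(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix}.$$
By theorems of Furstenberg \cite{F} and of Dani and Smillie \cite{DS}, an orbit $\{pu(t)\}$ is either periodic or equidistributed with respect to $\mu$. A question going back to Shah \cite{Sh} is whether equidistribution persists at sparse times such as $n^{1+\gamma}$. For compact $X$, Venkatesh \cite{V} showed that it does when $\gamma$ is small in terms of the spectral gap. Tanis and Vishe \cite{TV} reached $\gamma<1/26$, and Flaminio, Forni and Tanis \cite{FFT} reached $\gamma<1/13$.

For non-compact $X$, Zheng \cite{Z} treated Diophantine initial points. He cuts the sequence into approximate arithmetic progressions and estimates each by Venkatesh's method, which requires effective mixing and Str\"ombergsson's effective equidistribution theorem \cite{S}. He then controls the starting points of the progressions by a non-divergence theorem for a special curve. Streck \cite{St} later treated all non-periodic points, with a rate, by combining Zheng's estimate for progressions with an approximation by closed horocycles. This note gives a proof of Zheng's theorem that uses none of these tools.

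We replace $\Gamma$ by its preimage in $G=\SL(2,\R)$, so that $X=\Gamma\backslash G$. Suppose that $\Gamma$ is non-uniform, and choose $\sigma_1,\dots,\sigma_k\in G$ such that the points $\sigma_j\infty$ represent its inequivalent cusps. For $p=\Gamma g$ put
$$V_j(p)=g^{-1}\Gamma\sigma_je_1\subset\R^2,\qquad e_1=\begin{pmatrix}1\\0\end{pmatrix}.$$
Modulo signs, this is the set denoted by $m_j(\pi_j^{-1}(p))$ in \cite{Z}.

\begin{definition}[\cite{Z}]
Let $\kappa_1,\dots,\kappa_k>0$. The point $p$ is \emph{Diophantine of type} $(\kappa_1,\dots,\kappa_k)$ if there are $\mu_j,\nu_j>0$ such that, for $1\le j\le k$, all $(a,b)\in V_j(p)$ satisfy $|b|\ge\mu_j$ or $|a|^{\kappa_j}|b|\ge\nu_j$.
\end{definition}

\begin{theorem}[Main theorem]\label{main}
Let $\Gamma$ be a non-uniform lattice, let $p\in X$ be Diophantine of type $(\kappa_1,\dots,\kappa_k)$, and put $\kappa=\max_j\kappa_j$. If
$$0<\gamma<\gamma_0:=\frac2{5\kappa+3},$$
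then for every bounded continuous function $f$ on $X$,
$$\frac1N\sum_{n=0}^{N-1}f(pu(n^{1+\gamma}))\to\int_Xf\,d\mu\qquad(N\to\infty).$$
\end{theorem}

\begin{remark}
The constant in \cite{Z} is $s^2/((s+4)(\kappa+4))$, where $0<s\le1/2$ measures the spectral gap. It is at most $1/(18(\kappa+4))$, so Theorem \ref{main} contains the main theorem of \cite{Z} together with its explicit range.
\end{remark}

The main theorem follows from a direct comparison of the sparse orbit with the continuous one.

\begin{theorem}\label{compare}
For $p$ and $\gamma$ as in Theorem \ref{main} there is $\epsilon>0$ such that, for $f\in C_c^\infty(X)$ and real $N\ge1$,
$$E(N):=\frac1N\sum_{N\le n<2N}f(pu(n^{1+\gamma}))-\frac1N\int_N^{2N}f(pu(x^{1+\gamma}))\,dx=O(N^{-\epsilon}).$$
\end{theorem}

Here is the plan. We write $E(N)$ as an integral along the horocycle against an oscillating weight, thicken the horocycle to a tube, and remove $f$ by Cauchy--Schwarz. What remains is a sum over the lattice elements that make the tube overlap itself. Each term is the correlation of the weight with its image under a M\"obius map, and it is small because that map is not linear. Section 2 lists the classical facts we quote. Section 3 turns the Diophantine condition into a bound on a height, and section 4 counts lattice elements in terms of this height. Theorem \ref{compare} is proved in section 5 and the main theorem in section 6. Section 7, which is not needed for the main theorem, treats compact quotients and non-Diophantine points.

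Several of the ideas are borrowed. Expanding smoothed point masses in a Fourier series is Venkatesh's device \cite{V}. Thickening a horocycle goes back to Margulis \cite{M}, and the close returns of thin tubes play a central role in \cite{FFT}, where they are combined with representation theory. The unfolding of a Poincar\'e series and counts like Lemma \ref{count} are classical; see \cite{I}. The non-linear time change between nearby horocycles is used in \cite{SU,KR} to compare an orbit with closed horocycles. Here we use it to compare the orbit with itself.

\section{Prerequisites}
Constants implied by $\ll$ and $O(\cdot)$ may depend on $\Gamma$, $p$ (with its Diophantine data), $\gamma$ and $f$. We write $e(x)=e^{2\pi ix}$, $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. We quote two classical theorems.

\begin{theorem}[Dani and Smillie \cite{DS}]\label{ds}
If the orbit $\{pu(t)\}$ is not periodic, then $\frac1T\int_0^Tf(pu(t))\,dt\to\int_Xf\,d\mu$ as $T\to\infty$, for every $f\in C_c(X)$.
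\end{theorem}

\begin{theorem}[van der Corput; see {\cite[Ch.~VIII, \S1.2]{Stein}}]\label{vdc}
Let $\phi$ be a smooth real function with $|\phi''|\ge\Delta>0$ on a bounded interval $I$, and let $\psi:I\to[0,1]$ be smooth and monotone. Then $|\int_I\psi(x)e(\phi(x))\,dx|\ll\Delta^{-1/2}$, with an absolute constant.
\end{theorem}

We also need the standard description of the cusps. Multiplying $\sigma_j$ on the right by a diagonal matrix only rescales $V_j(p)$, which does not affect the Diophantine type. So we may assume that the upper triangular elements of $\sigma_j^{-1}\Gamma\sigma_j$ are exactly the $\pm u(n)$, $n\in\Z$. For $q=\Gamma g$, let $\Lambda_q=g^{-1}\Gamma g$ be the stabilizer of $q$. Each $V_j(q)$ is an orbit of $\Lambda_q$.

\begin{lemma}\label{cusps}
The following hold for every $q\in X$.
\begin{enumerate}
\item If $v,v'\in V_j(q)$ and $v'\ne\pm v$, then $|\det(v,v')|\ge1$.
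\item The stabilizer of $v\in V_j(q)$ in $\Lambda_q$ consists of the maps $\xi\mapsto\xi+n\det(v,\xi)v$, $n\in\Z$.
\item Some $V_j(q)$ contains a vector of length $O(1)$, uniformly in $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $G$ preserves determinants, in (1) and (2) we may take $g=\sigma_j$ and $v=e_1$. Then (2) is our normalization, and (1) is Shimizu's lemma \cite{Shi}: in a discrete subgroup of $G$ containing $u(1)$, every non-zero lower left entry has absolute value at least $1$. By reduction theory \cite{GR}, we can write $q=\Gamma\sigma_ju(x)\operatorname{diag}(s,s^{-1})\omega$ for some $j$, with $\omega\in\operatorname{SO}(2)$ and $s\gg1$. Then $V_j(q)$ contains a vector of length $1/s$, which gives (3).
\end{proof}

\section{The Diophantine Condition}
By Lemma \ref{cusps}(1), a disc contains only finitely many vectors of $V_j(q)$. We may therefore define the \emph{height}
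$$H(q)=\max\{|v|^{-2}: v\in V_1(q)\cup\dots\cup V_k(q)\},$$
and $H(q)\gg1$ by Lemma \ref{cusps}(3). Let $a_T=\operatorname{diag}(T^{1/2},T^{-1/2})$. The next lemma is our only use of the Diophantine condition.

\begin{lemma}[Cf.\ {\cite[section 3]{Z}}]\label{height}
Let $p$ and $\kappa$ be as in Theorem \ref{main}, and put $\theta=\frac{\kappa-1}{\kappa+1}$. Then $H(pa_T)\ll T^\theta$ for $T\ge1$; in particular $\theta\ge0$. Moreover, $\{pu(t)\}$ is not periodic.
\end{lemma}
\begin{proof}
A vector of $V_j(pa_T)$ has the form $(T^{-1/2}a,T^{1/2}b)$ with $(a,b)\in V_j(p)$. If its length is $\ell$, then $|a|\le\ell T^{1/2}$ and $|b|\le\ell T^{-1/2}$. So either $\ell\ge\mu_jT^{1/2}$ or $\ell^{\kappa_j+1}T^{(\kappa_j-1)/2}\ge\nu_j$. In both cases $\ell^{-2}\ll T^\theta$.

If $p=\Gamma g$ were periodic, $g\infty$ would be a cusp of $\Gamma$. Then some $V_j(p)$ would contain a vector with $b=0$, which the definition forbids.
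\end{proof}

\section{Counting Lattice Elements}
For $q\in X$, fix a vector $v\in V_j(q)$ with $|v|^{-2}=H(q)$, and let $\Lambda_q^0=\{\lambda\in\Lambda_q:\lambda v=\pm v\}$.

\begin{lemma}\label{count}
Uniformly in $q\in X$ and $R\ge1$, the number of elements of norm at most $R$ is $O(RH(q))$ in $\Lambda_q^0$ and $O(R^2)$ in $\Lambda_q\setminus\Lambda_q^0$.
\end{lemma}
\begin{proof}
Put $\ell=|v|\ll1$, and list $V_j(q)$ as $\pm v_1,\pm v_2,\dots$ by increasing length, with $v_1=v$. By Lemma \ref{cusps}(1), the lines through $v_1,\dots,v_i$ make angles at least $|v_i|^{-2}$ with one another. Hence $i\le\pi|v_i|^2$ for $i\ge2$.

Let $\xi$ be a unit vector perpendicular to $v$. By Lemma \ref{cusps}(2), the map $\lambda\mapsto\lambda\xi$ sends $\{\lambda\in\Lambda_q:\lambda v=v_i\}$ bijectively onto an arithmetic progression in $\R^2$ with difference $\ell v_i$. So at most $1+2R/(\ell|v_i|)$ of these $\lambda$ have norm at most $R$, and the same holds for $-v_i$. Taking $i=1$ gives the first bound. If $\|\lambda\|\le R$ and $\lambda v=\pm v_i$ with $i\ge2$, then $|v_i|\le R\ell$, so $i\le\pi R^2\ell^2$. The second bound now follows from
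$$\sum_{2\le i\le\pi R^2\ell^2}\Big(1+\frac R{\ell\sqrt i}\Big)\ll R^2\ell^2+R^2\ll R^2.$$
\end{proof}

\section{Calculations}
Let $J\subset[1,4]$ be an interval, and let $w$ be a bounded measurable real function that vanishes outside $J$. For $\lambda=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ write $\lambda t=(at+b)/(ct+d)$.

\begin{definition}
A non-empty interval $I\subset J$ is \emph{admissible} for $\lambda$ if $\frac12\le ct+d\le2$ and $\lambda t\in J$ for all $t\in I$. We put
$$C(\lambda)=\sup_{I\text{ admissible}}\Big|\int_Iw(\lambda t)w(t)\,dt\Big|,$$
with $C(\lambda)=0$ if there is no admissible interval.
\end{definition}

Let $L(y,z)=\left(\begin{smallmatrix}1/z&0\\y&z\end{smallmatrix}\right)$. The identity $\lambda=u(\lambda t)L(c,ct+d)u(-t)$ shows that
\begin{equation}\label{norm}
\|\lambda\|\ll1+|c|\quad\text{whenever $\lambda$ has an admissible interval.}
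\end{equation}

\begin{lemma}\label{tube}
There is an absolute constant $C_0$ such that, for $p\in X$, $f\in C_c^\infty(X)$, $0<\delta\le1$, $1\le R\le T$ and $q=pa_T$,
$$\Big|\int w(t)f(pu(Tt))\,dt\Big|\ll\Big(\delta+\frac RT\Big)\|w\|_1+\Bigg(\frac1{\delta R}\sum_{\lambda\in\Lambda_q,\ \|\lambda\|\le C_0R}C(\lambda)\Bigg)^{1/2}.$$
\end{lemma}
\begin{proof}
An element of $G$ with positive lower right entry is uniquely of the form
$$g=u(t)L(y,z)=\begin{pmatrix}1/z+ty&tz\\y&z\end{pmatrix},\qquad z>0,$$
and in these coordinates Haar measure is $dg=dt\,dy\,dz$. Let $B=[0,R]\times[1,1+\delta]$. Put $\Psi(g)=w(t)\mathbf 1_B(y,z)$ for such $g$, and $\Psi=0$ on the rest of $G$. For $(y,z)\in B$ we have
$$f(qga_T^{-1})=f\big(pu(Tt)L(y/T,z)\big)=f(pu(Tt))+O(\delta+R/T).$$
Integrating against $\Psi$ gives
\begin{equation}\label{thick}
\int w(t)f(pu(Tt))\,dt=\frac1{\delta R}\int_Gf(qga_T^{-1})\Psi(g)\,dg+O\big((\delta+R/T)\|w\|_1\big).
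\end{equation}
The function $g\mapsto f(qga_T^{-1})$ is bounded and left $\Lambda_q$-invariant, and $\Lambda_q\backslash G$ has the same finite volume as $\Gamma\backslash G$. Folding, applying Cauchy--Schwarz and unfolding, we get
\begin{equation}\label{cs}
\Big|\int_Gf(qga_T^{-1})\Psi(g)\,dg\Big|^2\ll\int_{\Lambda_q\backslash G}\Big(\sum_{\lambda\in\Lambda_q}\Psi(\lambda g)\Big)^2dg=\sum_{\lambda\in\Lambda_q}\int_G\Psi(\lambda g)\Psi(g)\,dg.
\end{equation}

Fix $\lambda$ and $(y,z)\in B$. The bottom row of $\lambda g$ is
$$(y',z')=\big(c/z+(ct+d)y,\ (ct+d)z\big).$$
It is affine in $t$, so the $t\in J$ with $(y',z')\in B$ form an interval. On this interval $ct+d=z'/z\in[\frac12,2]$, and the $t$-coordinate of $\lambda g$ is $\lambda t$, which increases with $t$. The further condition $\lambda t\in J$ therefore leaves either the empty set or an admissible interval. In the latter case $|c|=|y'z-yz'|\le2R$, so $\|\lambda\|\le C_0R$ by \eqref{norm}.

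Integrating first in $t$ and then over $B$, we see that the term of $\lambda$ in \eqref{cs} is at most $\delta R\,C(\lambda)$ in absolute value, and vanishes unless $\|\lambda\|\le C_0R$. Inserting this in \eqref{thick} proves the lemma.
\end{proof}

Now we choose the weight. Let $0<\gamma<1$, $\beta=1/(1+\gamma)$, $N\ge1$ and $J\subset[1,2^{1+\gamma}]$. For an integer $M\ge2$ put
$$W(x)=\sum_{0<|m|<M}\Big(1-\frac{|m|}M\Big)e(mx),\qquad w(t)=\beta t^{\beta-1}W(Nt^\beta)\mathbf 1_J(t).$$
The function $1+W$ is the Fej\'er kernel. It is non-negative, has mean $1$, and is $O(\min\{M,M^{-1}x^{-2}\})$ for $|x|\le\frac12$. Under the substitution $t=x^{1+\gamma}$ we have $w(t)\,dt=W(Nx)\,dx$ on $J$. Hence $\|w\|_1\ll1$, and clearly $\|w\|_\infty\le M$.

\begin{lemma}\label{osc}
For this weight, $C(\lambda)\ll M$ for all $\lambda\in G$. There is an absolute constant $C_1$ such that
$$C(\lambda)\ll M^{3/2}(N\|\lambda\|)^{-1/2}\qquad\text{if }\|\lambda\|\ge C_1.$$
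\end{lemma}
\begin{proof}
The first bound holds because $C(\lambda)\le\|w\|_\infty\|w\|_1$. For the second, let $I$ be admissible, substitute $t=x^{1+\gamma}$, and put $h(x)=(\lambda t)^\beta$. Then
$$\int_Iw(\lambda t)w(t)\,dt=\int_{x^{1+\gamma}\in I}\beta(\lambda t)^{\beta-1}\,W(Nh(x))\,W(Nx)\,dx.$$
The factor $\beta(\lambda t)^{\beta-1}$ is monotone with values in $[0,1]$. Expanding both copies of $W$ produces the phases $N(mh(x)+m'x)$ with $0<|m|,|m'|<M$, whose second derivatives are $Nmh''(x)$. So if $|h''|\ge\Delta>0$ on the range of integration, Theorem \ref{vdc} gives
\begin{equation}\label{second}
\Big|\int_Iw(\lambda t)w(t)\,dt\Big|\ll\sum_{m,m'}(N|m|\Delta)^{-1/2}\ll M^{3/2}(N\Delta)^{-1/2}.
\end{equation}
Both $dt/dx$ and $h'(x)=(t/\lambda t)^{1-\beta}(ct+d)^{-2}$ are bounded below by positive absolute constants. Differentiating $\log h'$ with respect to $t$, we obtain
\begin{equation}\label{D}
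|h''(x)|\gg|D(t)|,\qquad D(t)=\frac{1-\beta}t-\frac{1-\beta}{(ct+d)^2\,\lambda t}-\frac{2c}{ct+d}.
\end{equation}
On $I$ we have $|D(t)|\ge|c|-4$. If $\|\lambda\|$ is large, then \eqref{norm} allows us to take $\Delta\gg\|\lambda\|$ in \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
We may assume that $N$ is large. Let $T=N^{1+\gamma}$, $J=[1,2^{1+\gamma}]$ and $\varphi(x)=f(pu(x^{1+\gamma}))$. Since $|\varphi'|\ll N^\gamma$ on $[0,3N]$, the properties of the Fej\'er kernel give
$$\varphi(n)=\int_{n-1/2}^{n+1/2}(1+W(x))\varphi(x)\,dx+O\Big(\frac{N^\gamma\log M}M\Big)$$
for integers $n\in[N,2N)$. Summing over $n$ and substituting $x=Nt^\beta$, we get
\begin{equation}\label{fejer}
E(N)=\int w(t)f(pu(Tt))\,dt+O\Big(\frac1N+\frac{N^\gamma\log M}M\Big).
\end{equation}

Let $q=pa_T$ and $T^\theta\le R\le T$. By Lemmas \ref{height} and \ref{count}, for $r\ge1$ the group $\Lambda_q$ has $O(r^2+rT^\theta)$ elements of norm at most $r$. Apply the first bound of Lemma \ref{osc} when $\|\lambda\|<C_1$, and sum the second over dyadic ranges of $\|\lambda\|$. This gives
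$$\sum_{\|\lambda\|\le C_0R}C(\lambda)\ll MT^\theta+M^{3/2}N^{-1/2}\big(R^{3/2}+R^{1/2}T^\theta\big)\ll MT^\theta+M^{3/2}N^{-1/2}R^{3/2}.$$
By \eqref{fejer} and Lemma \ref{tube},
\begin{equation}\label{final}
|E(N)|\ll\frac1N+\frac{N^\gamma\log M}M+\delta+\frac RT+\delta^{-1/2}\Bigg(\frac{MT^\theta}R+\Big(\frac{M^3R}N\Big)^{1/2}\Bigg)^{1/2}.
\end{equation}
The hypothesis $\gamma<2/(5\kappa+3)$ is equivalent to $4\gamma+(1+\gamma)\theta<1$. Define $\epsilon>0$ by $4\gamma+(1+\gamma)\theta=1-17\epsilon$, and take
$$\delta=N^{-\epsilon},\qquad M=\lceil N^{\gamma+2\epsilon}\rceil,\qquad R=MT^\theta N^{3\epsilon}.$$
Then $MT^\theta/R=N^{-3\epsilon}$ and $R/T\le M^3R/N\ll N^{-6\epsilon}$. So $T^\theta\le R\le T$ for large $N$, and every term in \eqref{final} is $O(N^{-\epsilon})$.
\end{proof}

\section{Proof of the Main Theorem}
\begin{proof}[Proof of Theorem \ref{main}]
The empirical measures and $\mu$ are all probability measures, so it suffices to treat $f\in C_c^\infty(X)$. By Theorem \ref{compare}, $E(N)\to0$. Applying this at $N/2,N/4,\dots$ and adding, we get
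$$\sum_{n=0}^{N-1}f(pu(n^{1+\gamma}))=\int_0^Nf(pu(x^{1+\gamma}))\,dx+o(N).$$
Let $A(t)=\int_0^tf(pu(s))\,ds-t\int_Xf\,d\mu$. Then $A(t)=O(t)$ for all $t>0$, and $A(t)=o(t)$ as $t\to\infty$ by Lemma \ref{height} and Theorem \ref{ds}. With $T=N^{1+\gamma}$, the substitution $x=t^\beta$ and an integration by parts give
$$\int_0^Nf(pu(x^{1+\gamma}))\,dx-N\int_Xf\,d\mu=\beta T^{\beta-1}A(T)+\beta(1-\beta)\int_0^Tt^{\beta-2}A(t)\,dt.$$
The right side is $o(T^\beta)=o(N)$, and the theorem follows.
\end{proof}

\section{Further Discussions}
We record two by-products. The first enlarges the range $\gamma<1/13$ of \cite{FFT}.

\begin{theorem}
If $\Gamma$ is cocompact, then $pu(n^{1+\gamma})$ is equidistributed for all $p\in X$ and $0<\gamma<1/4$.
\end{theorem}
\begin{proof}
The injectivity radius of $X$ is bounded below, and the set $\{\|g\|\le r\}$ has Haar measure $O(r^2)$. So $\Lambda_q$ has $O(r^2)$ elements of norm at most $r$, uniformly in $q$. Sections 5 and 6 now apply with $\theta=0$, and with the unique ergodicity of the horocycle flow \cite{F} in place of Theorem \ref{ds}.
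\end{proof}

The second is the qualitative form of Streck's theorem \cite{St}, in a range that does not depend on the lattice.

\begin{theorem}
If $\Gamma$ is non-uniform and $\{pu(t)\}$ is not periodic, then $pu(n^{1+\gamma})$ is equidistributed for all $0<\gamma<1/21$.
\end{theorem}
\begin{proof}
By section 6 it suffices to show that $E(N)\to0$. Let $T=N^{1+\gamma}$ and $q=pa_T$. We now have only the trivial bound $H(q)\le TH(p)$, so we need cancellation for the small elements of $\Lambda_q^0$ as well. Write $v/|v|=(r,s)$, with $v$ as in section 4. By Lemma \ref{cusps}(2), $\Lambda_q^0$ consists of the matrices $\pm\lambda_\tau$, where
$$\lambda_\tau=\begin{pmatrix}1-\tau rs&\tau r^2\\-\tau s^2&1+\tau rs\end{pmatrix},\qquad\tau\in H(q)^{-1}\Z.$$
Fix $0<\delta<\frac12$. The $t\in[1,2^{1+\gamma}]$ with $|r-st|<\delta$ form an interval of length at most $20\delta$, since it is empty unless $|s|>1/10$. This interval contributes $O(\delta+1/N)$ to the integral in \eqref{fejer}. Let $J$ be one of the at most two remaining intervals, and define $w$ and $C(\lambda)$ using $J$.

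Suppose that $\lambda=\pm\lambda_\tau$, with $\tau\ne0$, has an admissible interval $I$. For $t\in I$ the vector
$$\lambda_\tau\binom t1=\binom t1+\tau(r-st)\binom rs$$
equals $\pm(ct+d)\binom{\lambda t}1$ and so is bounded. Hence $|\tau|\ll_\delta1$ and $\|\lambda\|\ll_\delta1$. Clearing denominators in \eqref{D}, we find that $|h''(x)|\gg|Q(t)|$ on $I$, where
$$Q(t)=t(at+b)(ct+d)D(t)=-(1+\beta)ac\,t^2-2\beta bc\,t+(1-\beta)bd.$$
We have $b=a(bd)-b(bc)$, $c=d(ac)-c(bc)$ and $|b|+|c|=|\tau|$. So some coefficient of $Q$ is $\gg_\delta|\tau|$ in absolute value.

For $\rho>0$, it follows that the set of $t\in I$ with $|Q(t)|<\rho^2|\tau|$ has measure $O_\delta(\rho)$. Indeed, if its measure is $\eta>0$, it contains three points at mutual distances at least $\eta/3$, and Lagrange interpolation bounds the coefficients of $Q$ by $O(\rho^2|\tau|/\eta^2)$. This set and its complement in $I$ consist of $O(1)$ intervals. An interval of length $\eta$ carries $\int|w|\ll\eta+1/N$, and on the complement we use \eqref{second}. Taking $\rho=(M/(N|\tau|))^{1/4}\gg_\delta1/N$, we get
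$$C(\lambda)\ll_\delta M\rho+M^{3/2}(N\rho^2|\tau|)^{-1/2}\ll M^{5/4}(N|\tau|)^{-1/4}.$$
The sum of these bounds over $\tau\in H(q)^{-1}\Z$ with $0<|\tau|\ll_\delta1$ is $O_\delta(M^{5/4}N^{-1/4}H(q))$. We treat $\pm\lambda_0$ and $\Lambda_q\setminus\Lambda_q^0$ by Lemmas \ref{count} and \ref{osc} as before, and obtain
$$\frac1R\sum_{\|\lambda\|\le C_0R}C(\lambda)\ll_\delta\frac MR+\Big(\frac{M^3R}N\Big)^{1/2}+\frac{M^{5/4}T}{N^{1/4}R}.$$
Choose $\epsilon>0$ with $\gamma+\epsilon<1/21$, and take $M=\lceil N^{\gamma+\epsilon}\rceil$ and $R=N^{1-\epsilon}/M^3$. All three terms tend to $0$, the last being $O(N^{(21(\gamma+\epsilon)-1)/4})$. Now \eqref{fejer} and Lemma \ref{tube} give $\limsup_{N\to\infty}|E(N)|\ll\delta$, with a constant independent of $\delta$. Let $\delta\to0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{DS} S.~G. Dani and J.~Smillie, \emph{Uniform distribution of horocycle orbits for Fuchsian groups}, Duke Math. J. 51 (1984), 185--194.
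\bibitem{FFT} L.~Flaminio, G.~Forni and J.~Tanis, \emph{Effective equidistribution of twisted horocycle flows and horocycle maps}, Geom. Funct. Anal. 26 (2016), 1359--1448.
\bibitem{F} H.~Furstenberg, \emph{The unique ergodicity of the horocycle flow}, Lecture Notes in Math. 318, Springer, 1973, 95--115.
\bibitem{GR} H.~Garland and M.~S. Raghunathan, \emph{Fundamental domains for lattices in ($\R$-)rank 1 semisimple Lie groups}, Ann. of Math. 92 (1970), 279--326.
\bibitem{I} H.~Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., Amer. Math. Soc., 2002.
\bibitem{KR} A.~Kanigowski and M.~Radziwi{\l}{\l}, \emph{Density of orbits of horocycle flows at sub-quadratic polynomial times}, arXiv:2510.21964.
\bibitem{M} G.~A. Margulis, \emph{On Some Aspects of the Theory of Anosov Systems}, Springer, 2004.
\bibitem{SU} P.~Sarnak and A.~Ubis, \emph{The horocycle flow at prime times}, arXiv:1110.0777.
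\bibitem{Sh} N.~A. Shah, \emph{Limit distributions of polynomial trajectories on homogeneous spaces}, Duke Math. J. 75 (1994), 711--732.
\bibitem{Shi} H.~Shimizu, \emph{On discontinuous groups operating on the product of the upper half planes}, Ann. of Math. 77 (1963), 33--71.
\bibitem{Stein} E.~M. Stein, \emph{Harmonic Analysis}, Princeton Univ. Press, 1993.
\bibitem{St} L.~Streck, \emph{On equidistribution of polynomial sequences in quotients of $\PSL_2(\R)$}, arXiv:2305.02730.
\bibitem{S} A.~Str\"ombergsson, \emph{On the deviation of ergodic averages for horocycle flows}, J. Mod. Dyn. 7 (2013), 291--328.
\bibitem{TV} J.~Tanis and P.~Vishe, \emph{Uniform bounds for period integrals and sparse equidistribution}, Int. Math. Res. Not. (2015), 13728--13756.
\bibitem{V} A.~Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. 172 (2010), 989--1094.
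\bibitem{Z} C.~Zheng, \emph{Sparse equidistribution of unipotent orbits in finite-volume quotients of $\PSL(2,\R)$}, arXiv:1503.05973.
\end{thebibliography}

\end{document}
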